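\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\st}{\rightsquigarrow}

\begin{document}

\title[Perfect matching covers of dense $r$-graphs]{Short proofs for perfect matching covers of dense $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $r$-graph is an $r$-regular graph in which at least $r$ edges leave every vertex set of odd size. Write $\tau(G)$ for the least number of perfect matchings of $G$ whose union is $E(G)$. According to the generalized Berge conjecture, every $r$-graph satisfies $\tau(G)\le 2r-1$. For simple $r$-graphs of order $2n$, Lai, Li and Yan (arXiv:2611.24019) proved the conjecture when $r\ge n$, and proved $\tau(G)\le 4r$ when $r\ge 2n/3$. We give short proofs of both theorems, for all orders, in the following sharper forms:

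1. If $r\ge n$, then $\tau(G)\le r+n+1-\lceil\sqrt n\,\rceil$.

2. If $r\ge 2n/3$, then $\tau(G)\le r+1+\lfloor 49r/20\rfloor$.

The first proof rests on one Kempe change in an extremal family of overlapping matchings, and the second on one count of arcs in a regular digraph.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are finite and simple, and $r$ and $n$ are positive integers. We write $N(v)$ for the neighborhood of a vertex $v$, and $\partial(X)$ for the set of edges joining $X\subseteq V(G)$ to its complement. An {\em $r$-graph} is an $r$-regular graph with $|\partial(X)|\ge r$ whenever $|X|$ is odd.

A matching $M$ {\em misses} a vertex if no edge of $M$ is incident with it, and $M$ is {\em perfect} if it misses no vertex. An {\em $M$-augmenting path} joins two distinct vertices missed by $M$ and has its edges alternately outside and inside $M$. To {\em augment} $M$ along such a path $P$ is to replace it by the symmetric difference $M\triangle E(P)$, which is a matching with one more edge.

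Seymour \cite{S1979} proved that each edge of an $r$-graph $G$ lies in a perfect matching. We may therefore define $\tau(G)$ as the least number of perfect matchings whose union is $E(G)$. In 2013, Mazzuoccolo \cite{Maz2013} stated the following conjecture and showed that it is equivalent to Seymour's generalization of the Berge-Fulkerson conjecture.

\begin{conjecture}[Generalized Berge Conjecture]
If $G$ is an $r$-graph, then $\tau(G)\le 2r-1$.
\end{conjecture}

For dense $r$-graphs of sufficiently large order $2n$, much more is known. In 2016, Csaba et al.\ \cite{CKLOT} proved the 1-factorization conjecture for large $n$, which gives $\tau(G)=r$ when $r\ge n$. A recent preprint of Chen, Folz and Shan \cite{CFS} obtains the same conclusion, again for large $n$, in a range that includes $r\ge 2n/3$. Without any assumption on the size of $n$, Lai, Li and Yan proved the following in 2026.

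\begin{theorem}[\upshape\cite{LLY}]\label{LLY}
An $r$-graph $G$ of order $2n$ satisfies $\tau(G)\le 2r-1$ if $r\ge n$, and $\tau(G)\le 4r$ if $r\ge 2n/3$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem \ref{LLY}. Its two parts are contained in the next two results.

\begin{theorem}\label{main-1}
Every $r$-graph $G$ of order $2n$ with $r\ge n$ satisfies
$$\tau(G)\le r+n+1-\lceil\sqrt n\,\rceil\quad\text{and}\quad \tau(G)\le 2r-1.$$
\end{theorem}

\begin{remark}
The bound $r+n+1$ follows quickly from Vizing's theorem \cite[Section 2]{LLY}, and the difficulty is to save two more matchings. In \cite{LLY} this is done by reducing to $r=n$, treating small orders and small odd cuts separately, and constructing a nonuniform point of the perfect matching polytope. None of these steps is needed here. Apart from the fact that $\tau(G)$ is defined, we quote only Vizing's theorem.
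\end{remark}

\begin{theorem}\label{main-2}
Every $r$-graph $G$ of order $2n$ with $r\ge 2n/3$ satisfies
$$\tau(G)\le r+1+\lfloor 49r/20\rfloor\le 4r.$$
\end{theorem}

\begin{remark}
In \cite[Section 3]{LLY}, matchings are extended by separate arguments according to whether two or four vertices are missed, and whether two missed vertices have a common neighbor. Lemma \ref{aug-4} below replaces all of these arguments. It applies to matchings of any size, so equitable colorings are not needed either.
\end{remark}

Our overall plan is that of \cite{LLY}: cover $E(G)$ by $r+1$ matchings, augment them until they are perfect, and then cover the edges that were lost. For Theorem \ref{main-1}, the new step is to let the initial matchings overlap and to maximize their total size. A Kempe change, of the kind familiar from proofs of Vizing's theorem, then gives the required saving. For Theorem \ref{main-2}, we look for an augmenting path from both of its ends at once, in a skew-symmetric digraph. The use of such digraphs for matchings goes back to Tutte \cite{T1967}; see also \cite{GK1996}. Two ingredients of our count, namely the balance of edges forced by regularity and the restriction to vertices with at least two neighbors in a given set, occur in \cite[Lemma 3.1]{LLY} and in the work of Dani, Hayes and Pettie \cite{DHP} on short augmenting paths. The count is also akin to Soares's bound on the diameter of Eulerian digraphs \cite{Soares}.

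Section 2 constructs the overlapping matchings. Section 3 provides the short augmenting paths, and Section 4 deduces Theorems \ref{main-1} and \ref{main-2}.

\section{Preliminaries for Theorem \ref{main-1}}
We use Vizing's theorem in the following form.

\begin{theorem}[\upshape\cite{Vizing}]\label{Vizing}
The edge set of a graph of maximum degree $r$ can be partitioned into $r+1$ matchings, some possibly empty.
\end{theorem}

If the graph is $r$-regular of order $2n$, then the matchings $M_1,\ldots,M_{r+1}$ of such a partition satisfy
\begin{equation}\label{def}
\sum_{i=1}^{r+1}(n-|M_i|)=(r+1)n-rn=n.
\end{equation}
This sum can be reduced when the matchings are allowed to share edges.

\begin{lemma}\label{overlap}
Let $G$ be an $r$-regular graph of order $2n$ with $r\ge n$. Then $E(G)$ is the union of $r+1$ matchings $M_1,\ldots,M_{r+1}$ such that
$$\sum_{i=1}^{r+1}(n-|M_i|)\le n-\lceil\sqrt n\,\rceil.$$
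\end{lemma}
\begin{proof}
By Theorem \ref{Vizing}, there are matchings $M_1,\ldots,M_{r+1}$ with union $E(G)$. Choose them, not necessarily disjoint, so that $\sum_i|M_i|$ is maximum. Let $U_i$ be the set of vertices missed by $M_i$. By maximality, each $U_i$ is independent. The $r$ edges at a vertex require $r$ different matchings, so the sets $U_i$ are pairwise disjoint. Put
$$W=\bigcup_{i=1}^{r+1}U_i,\qquad d=\sum_{i=1}^{r+1}(n-|M_i|),\qquad t=n-d.$$
Then $|W|=2d$ and $|V(G)\setminus W|=2t$.

\begin{claim}\label{Kempe}
If $w\in W$, then no $U_i$ contains two vertices of $\{w\}\cup N(w)$.
\end{claim}
\begin{proof}
Let $w\in U_j$. The assertion holds for $i=j$ because $U_j$ is independent. Suppose that $w$ has two neighbors $u,v\in U_i$ with $i\ne j$. In the graph $(V(G),M_i\triangle M_j)$, the component containing $w$ is a path $P$ with $w$ as an end. Since $u$ and $v$ have degree at most one in this graph, one of them, say $u$, is not on $P$. Interchange the edges of $M_i$ and $M_j$ along $P$. This gives two matchings with the same union and total size as before, and the new $M_i$ misses both $u$ and $w$. Adding $uw$ to it contradicts maximality.
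\end{proof}

Each $|U_i|$ is even, so at most $d$ of the sets $U_i$ are nonempty. By Claim \ref{Kempe}, every vertex of $W$ has at most $d-1$ neighbors in $W$.

A vertex $z\notin W$ is covered by all $r+1$ matchings, so some edge $zz'$ lies in two of them. Then $z'$ is also covered by all $r+1$ matchings, and hence $z$ has at most $r-1$ neighbors in $W$. Counting $\partial(W)$ from both sides gives
$$2d(r-d+1)\le|\partial(W)|\le 2t(r-1).$$
With $d=n-t$, this rearranges to
\begin{equation}\label{t}
(n-2t)(r-n)+(n-t^2)\le 0.
\end{equation}
If $t^2<n$, then $n\ge t^2+1\ge 2t$, and the left side of \eqref{t} is positive. Therefore $t\ge\lceil\sqrt n\,\rceil$, as required.
\end{proof}

\section{Matching extension lemmas}
The first lemma is a standard exchange, which is also used in \cite[Section 2]{LLY}.

\begin{lemma}\label{aug-1}
Let $G$ be an $r$-regular graph of order $2n$ with $r\ge n$, and let $M$ be a matching that is not perfect. Then some $M$-augmenting path contains at most one edge of $M$.
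\end{lemma}
\begin{proof}
We may assume that the vertices missed by $M$ are pairwise nonadjacent. Two of them, $u$ and $v$, then send $2r>2|M|$ edges to the vertices covered by $M$. At least three of these go to the ends of a single edge $ab\in M$. So $uabv$ or $ubav$ is an augmenting path.
\end{proof}

The second lemma is needed only for Theorem \ref{main-2}.

\begin{lemma}\label{aug-4}
Let $G$ be an $r$-graph of order at most $3r$, and let $M$ be a matching that is not perfect. Then some $M$-augmenting path contains at most four edges of $M$.
\end{lemma}
\begin{proof}
Suppose not, and write $V=V(G)$. Every component of an $r$-graph has even order, so $M$ misses two distinct vertices $u,v$ in the same component. Call the two ends of an edge of $M$ {\em partners}. Let $m(x)$ be the partner of $x$ if there is one, and let $m(x)=x$ otherwise. Define a digraph $D$ on $V$, with loops allowed, by
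$$x\to z\quad\text{if and only if}\quad x\,m(z)\in E(G).$$
As $m$ is an involution, all in-degrees and out-degrees in $D$ equal $r$. In particular, every vertex set is left and entered by equally many arcs. Moreover,
\begin{equation}\label{skew}
x\to z\quad\text{if and only if}\quad m(z)\to m(x).
\end{equation}
Write $x\st z$ if $x=z$ or $x\to z$. Since $G$ has no loops, vertices with $x\st z$ are never partners.

\begin{claim}\label{partners}
If $u\st z_1\st\cdots\st z_k\st v$ with $k\le 4$, then two of $z_1,\ldots,z_k$ are partners.
\end{claim}
\begin{proof}
The sequence contains a directed path from $u$ to $v$. Follow it to the first vertex $v'\ne u$ missed by $M$, obtaining $u\to p_1\to\cdots\to p_j\to v'$ with $0\le j\le4$. If no two of the $p_i$ are partners, then the vertices
$$u,\ m(p_1),\ p_1,\ \ldots,\ m(p_j),\ p_j,\ v'$$
are distinct and form an augmenting path with $j$ edges of $M$, a contradiction.
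\end{proof}

Let $X=\{x:u\st x\}$ and $Y=\{y:y\st v\}$. There is no loop at $u$ or $v$, so $|X|=|Y|=r+1$. Put
\begin{align*}
S&=X\cup\{z\in V: z\text{ has at least two in-neighbors in }X\},\\
T&=Y\cup\{z\in V: z\text{ has at least two out-neighbors in }Y\}.
\end{align*}

\begin{claim}\label{ST}
$S\cap T=\emptyset$, and no arc goes from $S$ to $T$.
\end{claim}
\begin{proof}
Suppose that $s\st t$ with $s\in S$ and $t\in T$. If $m(t)\in X$ and $m(s)\in Y$, then $u\st m(t)\st m(s)\st v$ by \eqref{skew}, contrary to Claim \ref{partners}.

Assume that $m(t)\notin X$. Choose $y\in Y$ with $t\st y$ that is not the partner of $s$: take $y=t$ if $t\in Y$, and otherwise take a suitable one of two out-neighbors of $t$ in $Y$. Next choose $x\in X$ with $x\st s$ that is not the partner of $y$: take $x=s$ if $s\in X$, and otherwise take a suitable one of two in-neighbors of $s$ in $X$. Since $m(t)\notin X$, the vertex $x$ is not the partner of $t$. So the sequence
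$$u\st x\st s\st t\st y\st v$$
contains no two partners, contrary to Claim \ref{partners}. The case $m(s)\notin Y$ is symmetric, with $x$ chosen before $y$.
\end{proof}

Let $C$ be the set of vertices outside $S$ that have an in-neighbor in $S$. A path $uw_1w_2\cdots v$ in $G$ yields arcs $u\to m(w_1)\leftarrow w_2\to m(w_3)\leftarrow\cdots$ that link $u\in S$ to $v=m(v)\notin S$. Thus some arc has exactly one end in $S$. Since equally many arcs leave and enter $S$, it follows that $C\ne\emptyset$.

Let $c\in C$. By Claim \ref{ST}, $c\notin S\cup T$, so $c$ has at most one in-neighbor in $X$ and at most one out-neighbor in $Y$. Hence the number of in-neighbors of $c$ in $S$ is at most
\begin{equation}\label{in}
1+|S\setminus X|=|S|-r.
\end{equation}
Since $S\cap Y=\emptyset$ and $|V|\le 3r$, the number of out-neighbors of $c$ in $S$ is at least
\begin{equation}\label{out}
r-1-|V\setminus(S\cup Y)|=|S|+2r-|V|\ge |S|-r.
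\end{equation}
Summing over $c\in C$, we find that at most $|C|(|S|-r)$ arcs leave $S$, while at least this many enter $S$ from $C$. Therefore both bounds are attained for every $c\in C$, and {\em every arc entering $S$ starts in $C$}.

Fix $c\in C$. As the bounds \eqref{in} and \eqref{out} are attained, there are $x\in X$ and $y\in Y$ with $x\to c\to y$. By Claim \ref{partners}, $x$ and $y$ are partners. In particular $x\ne u$, so $u\to x$, and \eqref{skew} gives $y\to u$. But $y\in T$, so $y\notin S\cup C$ by Claim \ref{ST}. The arc $y\to u$ thus enters $S$ and does not start in $C$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\noindent{\bf Proof of Theorem \ref{main-1}.}
Take $M_1,\ldots,M_{r+1}$ from Lemma \ref{overlap}. By Lemma \ref{aug-1}, we can turn $M_i$ into a perfect matching by $n-|M_i|$ augmentations, each of which removes at most one edge. The resulting $r+1$ perfect matchings cover all but at most $n-\lceil\sqrt n\,\rceil$ edges of $G$. Using one further perfect matching for each remaining edge, we obtain
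$$\tau(G)\le r+n+1-\lceil\sqrt n\,\rceil.$$
For $n\ge2$, this is at most $r+n-1\le 2r-1$. For $n=1$, we have $G=K_2$ and $\tau(G)=1=2r-1$. \qed

\vspace{2mm}
For Theorem \ref{main-2}, the remaining edges must be covered several at a time. For this we use Edmonds's description of the perfect matching polytope.

\begin{theorem}[\upshape\cite{E1965}]\label{Edmonds}
A nonnegative vector in $\mathbb R^{E(G)}$ is a convex combination of characteristic vectors of perfect matchings of $G$ if and only if its entries sum to $1$ on $\partial(\{v\})$ for every vertex $v$, and to at least $1$ on $\partial(X)$ for every vertex set $X$ of odd size.
\end{theorem}

The next lemma combines the averaging argument used in \cite[Section 4]{LLY} with the greedy covering estimate of Johnson \cite{J1974} and Lov\'asz \cite{L1975}.

\begin{lemma}\label{greedy}
In an $r$-graph, any set of at most $6r$ edges can be covered by at most $49r/20$ perfect matchings.
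\end{lemma}
\begin{proof}
Let $f(s)=\sum_{i=1}^s 1/\lceil i/r\rceil$. We show by induction on $s$ that any set $F$ of $s$ edges can be covered by at most $f(s)$ perfect matchings. This is clear for $s=0$, so let $s\ge1$. The vector with all entries $1/r$ satisfies the conditions of Theorem \ref{Edmonds}. By averaging, some perfect matching contains at least $q=\lceil s/r\rceil$ edges of $F$. Each of the last $q$ terms of $f(s)$ is at least $1/q$, so $F$ can be covered by at most $1+f(s-q)\le f(s)$ perfect matchings. Finally, $f$ is increasing and
$$f(6r)=r\Bigl(1+\frac12+\cdots+\frac16\Bigr)=\frac{49r}{20},$$
which proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main-2}.}
Partition $E(G)$ into matchings $M_1,\ldots,M_{r+1}$ by Theorem \ref{Vizing}. By \eqref{def} and Lemma \ref{aug-4}, we can make all of them perfect by $n$ augmentations in total, each of which removes at most four edges. At most $4n\le 6r$ edges of $G$ are then uncovered, and Lemma \ref{greedy} gives
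$$\tau(G)\le r+1+\lfloor 49r/20\rfloor.$$
Since $49r/20<3r$, the right side is at most $4r$. \qed

\begin{thebibliography}{99}

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763 (2026).

\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, Mem. Amer. Math. Soc., 244 (2016), no. 1154.

\bibitem{DHP} V. Dani, T. P. Hayes and S. Pettie, Maximum matching on regular nonbipartite graphs, arXiv:2609.14126 (2026).

\bibitem{E1965} J. Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, J. Res. Nat. Bur. Standards Sect. B, 69 (1965) 125--130.

\bibitem{GK1996} A. V. Goldberg and A. V. Karzanov, Path problems in skew-symmetric graphs, Combinatorica, 16 (1996) 353--382.

\bibitem{J1974} D. S. Johnson, Approximation algorithms for combinatorial problems, J. Comput. System Sci., 9 (1974) 256--278.

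\bibitem{LLY} J. Lai, D. Li and W. Yan, Covering dense $r$-graphs by perfect matchings, arXiv:2611.24019 (2026).

\bibitem{L1975} L. Lov\'asz, On the ratio of optimal integral and fractional covers, Discrete Math., 13 (1975) 383--390.

\bibitem{Maz2013} G. Mazzuoccolo, An upper bound for the excessive index of an $r$-graph, J. Graph Theory, 73 (2013) 377--385.

\bibitem{S1979} P. D. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, Proc. London Math. Soc., 38 (1979) 423--460.

\bibitem{Soares} J. Soares, Maximum diameter of regular digraphs, J. Graph Theory, 16 (1992) 437--450.

\bibitem{T1967} W. T. Tutte, Antisymmetrical digraphs, Canad. J. Math., 19 (1967) 1101--1117.

\bibitem{Vizing} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, Diskret. Analiz, 3 (1964) 25--30.

\end{thebibliography}
\end{document}
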